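\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\pp}{\mathsf p}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Goldman Bracket, Planar Coverings\\ and Quotients of Surface Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be the fundamental group of a compact oriented surface of positive genus. We find all the normal subgroups $\Gamma$ for which the Goldman bracket descends to the conjugacy classes of $\pi/\Gamma$. This answers, for these surfaces, a question of Kawazumi and Kuno. For a closed surface, only the trivial subgroup and the commutator subgroup occur. In the presence of boundary, the non-abelian quotients that occur are central extensions of orbifold groups. We also relate Lie subalgebras of the Goldman algebra to planar coverings.
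\end{abstract}

\maketitle

\section{Introduction}
This article decides which quotients of a surface group inherit the Goldman bracket. For a group $G$, let $\g(G)$ be the rational vector space with basis the conjugacy classes of $G$. When $\pi$ is the fundamental group of a connected oriented surface $S$, Goldman \cite{Go} made $\g(\pi)$ into a Lie algebra by composing two loops at each of their intersection points. We call a normal subgroup $\Gamma$ of $\pi$ {\em admissible} if this bracket descends to $\g(\pi/\Gamma)$, that is, if
$$\kk(\Gamma):=\ker\big(\g(\pi)\to\g(\pi/\Gamma)\big)$$
is an ideal. Kawazumi and Kuno ask in \cite[Section 8]{KK} whether a given normal subgroup is admissible. Two sources of examples are known:
\begin{itemize}
\item the commutator subgroup, which gives the homological Lie algebra of Goldman \cite{Go}. Its ideals were classified by Toda \cite{To}, and Nguyen \cite{Ng} used it to produce ideals of $\g(\pi)$;
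\item the subgroups obtained by turning boundary components into cone points, which give the bracket of Chas and Gadgil for orbifolds \cite{CG}.
\end{itemize}
In the other direction, Kawazumi and Kuno observe that $[\pi,[\pi,\pi]]$ is in general not admissible. We show that in positive genus the two sources above account for everything, up to central extensions. The precise statements follow.

\subsection{Closed surfaces}
For a closed surface, the only options are homotopy and homology.

\begin{main}\label{A}{\sc [Closed surfaces]}
Let $S$ be a closed connected oriented surface. The only admissible subgroups of $\pi$ are $\{1\}$ and $[\pi,\pi]$.
\end{main}

\subsection{Surfaces with boundary and orbifolds}
Let now $S$ be compact of genus $g$, with boundary loops $c_1,\ldots,c_r$. Let $\bar S$ be the closed surface obtained by capping off the boundary, and let $R$ be the kernel of $\pi\to H_1(\bar S;\Z)$. For a tuple $m=(m_1,\ldots,m_r)$ of non-negative integers, let
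$$K_m:=\langle\!\langle c_1^{m_1},\ldots,c_r^{m_r}\rangle\!\rangle$$
be the normal closure of the $c_i^{m_i}$. Thus $\pi/K_m$ is the group of the orbifold in which the $i$-th boundary component is replaced by a cone point of order $m_i$, or is kept if $m_i=0$. Our main result is the following.

\begin{main}\label{B}{\sc [Classification in positive genus]}
Let $S$ be a compact connected oriented surface of genus at least one. A normal subgroup $\Gamma$ of $\pi$ is admissible if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $[\pi,\pi]\subset\Gamma\subset R$,
\item[(b)] $[\pi,K_m]\subset\Gamma\subset K_m$ for some $m$.
\end{enumerate}
\end{main}

For instance, when $g\geq2$, the bracket descends to no finite quotient and to no non-abelian solvable quotient. When $r=1$, it does descend to the fundamental group of the circle bundle of Euler number one over $\bar S$.

A large part of the proof does not use the genus.

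\begin{main}\label{C}{\sc [Large quotients in any genus]}
Let $S$ be any compact connected oriented surface, and assume that $\pi/\Gamma$ is not virtually nilpotent. Then $\Gamma$ is admissible if and only if $[\pi,K_m]\subset\Gamma\subset K_m$ for some $m$.
\end{main}

We do not classify the admissible subgroups with virtually nilpotent quotient in genus zero. This is the only case left open for compact surfaces. Non-compact surfaces are reduced to compact ones in Paragraph \ref{noncompact}.

\subsection{Subalgebras and planar coverings}
The first step of the proof only requires $\kk(\Gamma)$ to be closed under the bracket. This weaker condition has a topological meaning.

\begin{main}\label{D}{\sc [Subalgebras and simple loops]}
Let $S$ be a compact connected oriented surface, and assume that every non-trivial conjugacy class of $\pi/\Gamma$ is infinite. Then $\kk(\Gamma)$ is a Lie subalgebra if and only if $\Gamma$ is normally generated by powers of finitely many disjoint simple loops.
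\end{main}

In general, we divide $N=\pi/\Gamma$ by the subgroup $\Phi$ of elements with finitely many conjugates. When $N/\Phi$ is large, we prove successively that the covering with group $N/\Phi$ is planar, that it is a plane with holes, and that $\Phi$ is central. At each step, we choose a loop for which the terms of the bracket cannot cancel. The remaining quotients are treated with a handle and the Riemann--Hurwitz formula.

Several tools are borrowed. The equivariant intersection form of a covering goes back to Papakyriakopoulos \cite{Pa} and Turaev \cite{Tu}. The reduction of a group ring identity to $\Phi$ is the $\Delta$-method, see Passman \cite{Ps}. The derivation in Paragraph \ref{dichotomy} is induced by the action on based loops of Kawazumi and Kuno \cite{KK}. The classical theorems that we use are stated in the Appendix.

\tableofcontents

\section{The Goldman bracket in a covering}
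In this section, we express admissibility in terms of intersection numbers in a covering. We then check that the subgroups listed in Theorem \ref{B} are admissible.

Except in Paragraph \ref{noncompact}, $S$ is compact. We fix a normal subgroup $\Gamma$ of $\pi$, and set $N:=\pi/\Gamma$. We denote by $\Sigma\to S$ the regular covering with group $N$, acting on the left, and by $\pp:\g(\pi)\to\g(N)$ the projection. We write $|x|$ for the conjugacy class of $x$ and extend this notation linearly. The centraliser of $x$ in a group $G$ is $C_G(x)$.

\subsection{Intersection numbers}
We write $\alpha\cdot\beta$ for the algebraic intersection number of two $1$-chains in general position on an oriented surface. Chains are compact unless they are said to be locally finite. If $\zeta$ is a cycle and $Z$ is a locally finite cycle supported in the interior, then $\zeta\cdot Z$ only depends on the homology class of $\zeta$. If $A$ is a subgroup of $N$ and $f:\Sigma\to A\backslash\Sigma$ is the projection, then
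\begin{equation}\label{proj}
f_*\alpha\cdot f_*\beta=\sum_{a\in A}\alpha\cdot a\beta .
\end{equation}
An oriented surface is {\em planar} if the intersection form vanishes on its first homology group. Equivalently, every simple closed curve in its interior separates it.

\begin{definition}{\sc [Lifts and holonomy]}
A {\em lift} of a loop $y$ in the interior of $S$ is a path $\hat y$ in $\Sigma$ which covers $y$ once. Its {\em holonomy} is the element $\bar y$ of $N$ sending the origin of $\hat y$ to its end point.
\end{definition}

For $y\in\pi$, we use the lift starting at a fixed base point, so that $\bar y$ is the image of $y$ in $N$. The lift $n\hat y$ has holonomy $n\bar yn^{-1}$. For a chain $\alpha$ in $\Sigma$, we set
$$
D(\alpha,\hat y):=\sum_{n\in N}(\alpha\cdot n\hat y)\,n\bar yn^{-1}\in\Z N,
\qquad
Z(\hat y):=\sum_{n\in C_N(\bar y)}n\hat y .
$$
Since $\bar y\in C_N(\bar y)$, the chain $Z(\hat y)$ is a locally finite cycle. The coefficient of $h\bar yh^{-1}$ in $D(\alpha,\hat y)$ is $\alpha\cdot hZ(\hat y)$. Hence, when $\alpha$ is a cycle, $D(\alpha,\hat y)$ only depends on its homology class. Moreover $D$ is additive in $\alpha$, and
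\begin{equation}\label{equiv}
D(h\alpha,\hat y)=h\,D(\alpha,\hat y)\,h^{-1}.
\end{equation}

\subsection{A criterion}
The next formula is a version in $\Sigma$ of the descriptions of the bracket by double cosets \cite{CG} and by intersection loops \cite[Paragraph 7.1]{La}.

\begin{lemma}\label{formula}
If $x$ and $y$ are loops in general position, then $\pp[x,y]=|\bar x\,D(\hat x,\hat y)|$.
\end{lemma}

\begin{proof}
By definition $[x,y]=\sum_p\varepsilon_p|x_py_p|$. Here $p$ runs over the intersection points, $\varepsilon_p$ is the sign at $p$, and $x_p$, $y_p$ are the two loops based at $p$. The points $p$ correspond bijectively to the intersection points $\hat p$ of $\hat x$ with the paths $n\hat y$. The lifts of $x_p$ and $y_p$ starting at $\hat p$ have holonomies $\bar x$ and $n\bar yn^{-1}$. Thus the image of $|x_py_p|$ is $|\bar x\,n\bar yn^{-1}|$.
\end{proof}

\begin{proposition}\label{crit}{\sc [Intersection criterion]}
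\begin{enumerate}
\item The subgroup $\Gamma$ is admissible if and only if $D(\zeta,\hat y)=0$ for every cycle $\zeta$ of $\Sigma$ and every lift $\hat y$. Equivalently,
\begin{equation}\label{ideal}
\zeta\cdot Z(\hat y)=0\quad\text{for all $\zeta$ and $\hat y$.}
\end{equation}
\item The space $\kk(\Gamma)$ is a Lie subalgebra if and only if, for all cycles $\zeta$ and $\eta$ of $\Sigma$ and all $v\in N$,
\begin{equation}\label{sub}
\sum_{n\in C_N(v)}\zeta\cdot n\eta=0 .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The space $\kk(\Gamma)$ is spanned by the elements $|\gamma u|-|u|$, with $\gamma\in\Gamma$ and $u\in\pi$. The lift of $\gamma u$ is the chain $\hat\gamma+\hat u$, and its holonomy is $\bar u$. Lemma \ref{formula} gives
$$\pp\big[\,|\gamma u|-|u|\,,\,y\,\big]=|\bar u\,D(\hat\gamma,\hat y)| .$$
For $d\in\Z N$, the coefficient of the trivial class in $|\bar ud|$ is the coefficient of $\bar u^{-1}$ in $d$. Thus $|\bar ud|=0$ for all $u$ if and only if $d=0$. Since every class in $H_1(\Sigma;\Z)$ is represented by some $\hat\gamma$, the first assertion follows.

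Let now $\gamma'\in\Gamma$ and $w\in\pi$, drawn from a nearby base point. Taking the difference of the cases $y=\gamma'w$ and $y=w$, we get
$$\pp\big[\,|\gamma u|-|u|\,,\,|\gamma'w|-|w|\,\big]=\Big|\bar u\sum_{n\in N}(\hat\gamma\cdot n\hat\gamma')\,n\bar wn^{-1}\Big| .$$
So $\kk(\Gamma)$ is a subalgebra if and only if $\sum_n(\zeta\cdot n\eta)\,nvn^{-1}=0$ for all $\zeta$, $\eta$ and $v$. The coefficient of $hvh^{-1}$ in this sum is the left hand side of \eqref{sub} for the cycles $h^{-1}\zeta$ and $\eta$. This proves the second assertion.
\end{proof}

\begin{corollary}\label{first}
An admissible subgroup is contained in $R$. The product of two admissible subgroups is admissible.
\end{corollary}

\begin{proof}
The sum of the coefficients of $D(\hat\gamma,\hat y)$ is the intersection number $\gamma\cdot y$ in $S$. It vanishes for all $y$ exactly when $\gamma\in R$. For the second assertion, the identity
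$$|\gamma\gamma'u|-|u|=\big(|\gamma\gamma'u|-|\gamma'u|\big)+\big(|\gamma'u|-|u|\big)$$
shows that $\kk(\Gamma\Gamma')=\kk(\Gamma)+\kk(\Gamma')$.
\end{proof}

\subsection{The examples}

\begin{proposition}\label{examples}
In any genus, the subgroups satisfying {\rm (a)} or {\rm (b)} in Theorem \ref{B} are admissible.
\end{proposition}

\begin{proof}
In case (a), $N$ is abelian, so that $D(\hat\gamma,\hat y)=(\gamma\cdot y)\,\bar y=0$.

In case (b), $A:=K_m/\Gamma$ is central in $N$, hence contained in $C_N(\bar y)$. Let $f:\Sigma\to A\backslash\Sigma$ be the projection. By \eqref{proj},
$$\zeta\cdot Z(\hat y)=f_*\zeta\cdot Z',\qquad\text{where } Z':=\sum_{n\in C_N(\bar y)/A}nf_*\hat y .$$
The chain $Z'$ is a locally finite cycle in the interior of $A\backslash\Sigma$. The fundamental group of this surface is $K_m$, so its first homology is generated by cycles lying in its boundary. Thus $f_*\zeta\cdot Z'=0$, and \eqref{ideal} holds.
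\end{proof}

\section{Finite conjugacy classes and planarity}
In this section, we only assume that $\kk(\Gamma)$ is a Lie subalgebra. We deduce that an intermediate covering is planar.

\subsection{The FC-centre}
The {\em FC-centre} of $N$ is the normal subgroup $\Phi$ of the elements whose centraliser has finite index. From now on, we use the following notation:
\begin{itemize}
\item $Q:=N/\Phi$, and $\Gamma_\Phi$ is the kernel of $\pi\to Q$;
\item $\Sigma_\Phi:=\Phi\backslash\Sigma$ is the regular covering of $S$ with group $Q$;
\item $W$ is the image of $H_1(\Sigma;\Z)$ in $H_1(\Sigma_\Phi;\Z)$.
\end{itemize}

\begin{lemma}\label{fg}
If $Q$ is finitely presented, then $\Phi$ is finitely generated. If $Q$ is virtually abelian, then $N$ is virtually nilpotent.
\end{lemma}

\begin{proof}
Since $N$ is finitely generated and $Q$ is finitely presented, $\Phi$ is generated by finitely many conjugacy classes of $N$. These classes are finite, which proves the first assertion. It follows that the centraliser $H$ of $\Phi$ has finite index in $N$. The subgroup $H\cap\Phi$ is central in $H$, and the quotient embeds in $Q$. This proves the second assertion.
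\end{proof}

\begin{lemma}\label{diff}
For every cycle $\zeta$ of $\Sigma_\Phi$, there is a finite index subgroup $Q_\zeta$ of $Q$ such that the class of $h\zeta-\zeta$ lies in $W$ for all $h\in Q_\zeta$.
\end{lemma}

\begin{proof}
Represent the class of $\zeta$ by $\delta\in\Gamma_\Phi$, and let $Q_\zeta$ be the image of $C_N(\bar\delta)$. If $u\in\pi$ and $\bar u$ commutes with $\bar\delta$, then $u\delta u^{-1}\delta^{-1}\in\Gamma$. This element represents $h\zeta-\zeta$, where $h$ is the image of $u$ in $Q$.
\end{proof}

\subsection{Planarity}

\begin{proposition}\label{planar}{\sc [Planarity]}
The intersection form vanishes on $W$. If $Q$ is infinite, then $\Sigma_\Phi$ is planar.
\end{proposition}

\begin{proof}
Let $\zeta$ and $\eta$ be cycles of $\Sigma$, and let $T$ be the finite set of the $n\in N$ with $\zeta\cdot n\eta\neq0$. The centraliser $N_0$ of $T\cap\Phi$ has finite index in $N$. For $n\in T\setminus\Phi$, the subgroup $N_0\cap C_N(n)$ has infinite index in $N_0$. By Neumann's lemma (Theorem \ref{groups}), some $v\in N_0$ lies in none of these subgroups. Then $T\cap C_N(v)=T\cap\Phi$, and \eqref{sub} reads
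$$\sum_{n\in\Phi}\zeta\cdot n\eta=0 .$$
By \eqref{proj}, this is the first assertion.

Assume that $Q$ is infinite, and let $\zeta$ and $\eta$ now be cycles of $\Sigma_\Phi$. The groups $Q_\zeta$ and $Q_\eta$ are infinite and act properly. So we can choose $h\in Q_\zeta$ with $h\zeta$ disjoint from $\eta$, and then $k\in Q_\eta$ with $k\eta$ disjoint from $\zeta$ and $h\zeta$. We obtain
$$\zeta\cdot\eta=(h\zeta-\zeta)\cdot(k\eta-\eta)=0 .\qedhere$$
\end{proof}

\section{Orbifolds and central extensions}
In this section, $\Gamma$ is admissible. We prove that, unless $Q$ is small, it is an orbifold group and $N$ is a central extension of it. The two key results are Propositions \ref{orbifold} and \ref{central}.

\subsection{Periodic lines}
On a planar covering, the translates of a periodic line by the centraliser of its period cannot cancel one another.

\begin{lemma}\label{line}
Let $t\in Q$ have infinite order, and let $\lambda$ be a path in the interior of $\Sigma_\Phi$ from a point $x$ to $tx$. Let $L:=\sum_{k\in\Z}t^k\lambda$. Then $\xi\cdot L=0$ for every $\xi\in W$.
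\end{lemma}

\begin{proof}
The path $\lambda$ projects to a loop $y$ in $S$. Let $\hat y$ be a lift lying over $\lambda$, and let $\hat\xi$ be a cycle of $\Sigma$ with image $\xi$. By \eqref{proj}, the image in $\Z Q$ of the identity $D(\hat\xi,\hat y)=0$ is
$$\sum_{q\in Q}(\xi\cdot q\lambda)\,qtq^{-1}=0 .$$
The coefficient of $t$ gives
\begin{equation}\label{sumlines}
\sum_{q\in C_Q(t)/\langle t\rangle}\xi\cdot qL=0,
\end{equation}
where only finitely many terms are non-zero.

Let $q\in C_Q(t)$ and let $\beta$ be a path from $x$ to $qx$. Then $\eta:=\lambda+t\beta-q\lambda-\beta$ is a cycle, and
$$L-qL=\sum_{k\in\Z}t^k\eta .$$
Since $Q$ is infinite, $\Sigma_\Phi$ is planar, and so $\xi\cdot qL=\xi\cdot L$. All the terms in \eqref{sumlines} are therefore equal, and they must vanish.
\end{proof}

\subsection{The quotient by the FC-centre}
Let $m_i$ be the order of $c_i$ in $Q$, with $m_i=0$ if this order is infinite. Let $X$ be the surface obtained by gluing a disc along every compact boundary component of $\Sigma_\Phi$. We call these discs the {\em holes}. The action of $Q$ extends by coning to a proper cocompact action on $X$, and
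$$\pi_1(X)=\Gamma_\Phi/K_m .$$

\begin{proposition}\label{orbifold}{\sc [Orbifold quotient]}
If $Q$ is infinite and not virtually cyclic, then $X$ is simply connected. In other words, $\Gamma_\Phi=K_m$.
\end{proposition}

\begin{proof}
Otherwise $X$ contains a homotopically non-trivial simple closed curve $\zeta$, which we take in the interior of $\Sigma_\Phi$. By Proposition \ref{planar}, $X$ is planar, so $X\setminus\zeta$ has two components $U$ and $V$. Since $X$ has no compact boundary component, a side with compact closure would be a disc. Thus neither $\overline U$ nor $\overline V$ is compact.

\medskip\noindent{\sc Step 1:} {\em Up to exchanging $U$ and $V$, there is $t\in Q$ with $t\overline U\subset U$.}
\smallskip

This is a standard argument in the theory of ends. Let $P$ be a compact connected set containing $\zeta$ whose translates cover $X$. Only finitely many of these translates meet $\zeta$. Hence there are $q_1$ and $q_2$ in $Q$ with $q_1P\subset U$ and $q_2P\subset V$.

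The connected set $\overline V$ lies on one side of $q_1\zeta$, so $U$ contains $q_1\overline U$ or $q_1\overline V$. Likewise $V$ contains $q_2\overline U$ or $q_2\overline V$. If $q_1\overline U\subset U$ or $q_2\overline V\subset V$, we are done. In the remaining case, $q_1q_2\overline U\subset q_1V\subset U$.

\medskip\noindent{\sc Step 2:} {\em The subgroup $\langle t\rangle$ has finite index in $Q$.}
\smallskip

For $k\geq1$ we have $t^k\overline U\subset t\overline U\subset U$, so $t$ has infinite order. Choose a point $x\in U\setminus t\overline U$ close to $\zeta$. Then $t^kx$ lies in $U$ for $k\geq0$, and in $V$ for $k<0$. With $\lambda$ and $L$ as in Lemma \ref{line}, we thus have $\zeta\cdot L=\pm1$. By Lemmas \ref{diff} and \ref{line},
$$h\zeta\cdot L=\zeta\cdot L\neq0\quad\text{for all } h\in Q_\zeta .$$
Let $F$ be the finite set of the $q\in Q$ such that $q\zeta$ meets $\lambda$. For every $h\in Q_\zeta$, the curve $h\zeta$ meets some $t^k\lambda$, and so $Q_\zeta\subset\langle t\rangle F$. Since $Q_\zeta$ has finite index, so has $\langle t\rangle$.

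\medskip
This contradicts the hypothesis on $Q$.
\end{proof}

\subsection{The FC-centre is central}

\begin{proposition}\label{central}{\sc [Central extension]}
If $Q$ is not virtually abelian, then $\Phi$ is central in $N$, and $[\pi,K_m]\subset\Gamma\subset K_m$.
\end{proposition}

\begin{proof}
By Proposition \ref{orbifold}, $\Phi=K_m/\Gamma$, so it suffices to prove that $\Phi$ is central. The same proposition shows that $X$ is the universal covering of the orbifold $Q\backslash X$. By Theorem \ref{unif}, we may identify the interior of $X$ with the hyperbolic plane, in such a way that $Q$ is a lattice in $\mathsf{PSL}_2(\mathbb R)$. Let $H$ be the centraliser of $\Phi$ in $N$. It is a normal subgroup.

Let $t\in Q$ be a hyperbolic element which generates its own centraliser. The holes project to a locally finite family of disjoint discs in the open annulus $\langle t\rangle\backslash\mathbb H^2$. We call {\em core} a simple closed curve in this annulus which represents $t$ and avoids these discs. A core projects to a loop in $S$.

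\medskip\noindent{\sc Step 1:} {\em If $y$ is the projection of a core, then the holonomies of its lifts lie in $H$.}
\smallskip

The preimage of the core in $\mathbb H^2$ is a properly embedded line $L$, contained in $\Sigma_\Phi$ and at bounded distance from the axis of $t$. It cuts $\Sigma_\Phi$ into two components $U_+$ and $U_-$.

We first check that their preimages in $\Sigma$ are connected. By Lemma \ref{fg}, $\Phi$ is finitely generated. So the interior of $\Sigma_\Phi$ contains a compact connected set $P$ whose preimage in $\Sigma$ is connected. Every translate $qP$ has the same property, since $q$ lifts to an element of $N$. The orbits of a lattice accumulate on the whole circle at infinity. Hence each of $U_+$ and $U_-$ contains a translate of $P$, and our claim follows.

Choose a lift $\hat y$ lying over $L$, so that $\bar y$ maps to $t$. Let $\hat L:=\sum_k\bar y^k\hat y$. The preimage of $L$ in $\Sigma$ is the disjoint union of the lines $\varphi\hat L$, for $\varphi\in\Phi$. Since $C_Q(t)=\langle t\rangle$, we have $C_N(\bar y)=C_\Phi(\bar y)\times\langle\bar y\rangle$, and therefore
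$$Z(\hat y)=\sum_{\psi\in C_\Phi(\bar y)}\psi\hat L .$$
Let $\varphi\in\Phi\setminus\{1\}$. We build a closed curve $\zeta$ in $\Sigma$ as follows. It crosses $\hat L$ once, travels over $U_+$, crosses $\varphi\hat L$ once, and returns over $U_-$. If $\varphi$ did not commute with $\bar y$, we would have $\zeta\cdot Z(\hat y)=\pm1$, contradicting \eqref{ideal}. Thus $\bar y\in H$. The holonomies of the other lifts are conjugate to $\bar y$.

\medskip\noindent{\sc Step 2:} {\em The group $H$ maps onto $Q$.}
\smallskip

In a Fuchsian group, the centraliser of a hyperbolic element is cyclic. So by Step 1, the image of $H$ contains every hyperbolic element. These elements generate $Q$. Indeed, given $q\in Q$, choose a hyperbolic element $h$ whose attracting fixed point is not sent by $q$ to its repelling fixed point. Then $qh^k$ is hyperbolic for large $k$.

\medskip\noindent{\sc Step 3:} {\em The group $H$ contains $\Phi$.}
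\smallskip

Let $i$ be such that $m_i\neq0$, and choose in the annulus a disc coming from the $i$-th boundary component. Sliding a core across this disc, we obtain two disjoint cores which, together with the boundary of the disc, bound a pair of pants containing no other disc. Hence, in $\pi$, the element $c_i^{m_i}$ is a product of conjugates of the projections of these two cores, suitably oriented. By Step 1, its image lies in $H$. These images normally generate $\Phi$.

\medskip
Steps 2 and 3 give $H=N$.
\end{proof}

\section{Small quotients in positive genus}
In this section, $\Gamma$ is admissible and $g\geq1$. We treat the case where $Q$ is virtually abelian.

\subsection{A dichotomy}\label{dichotomy}

\begin{proposition}\label{dicho}
Either $\Phi=N$, or $\Gamma_\Phi\subset R$. In the second case, $Q$ maps onto $\Z^{2g}$.
\end{proposition}

\begin{proof}
Let $\delta\in\Gamma_\Phi$ and $y\in\pi\setminus\Gamma_\Phi$. Choose a lift $\hat y$, and a point $x$ of $\Sigma$ lying on no translate of $\hat y$. For $n\in N$, set
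$$E(n):=D(\alpha,\hat y),$$
where $\alpha$ is a path from $x$ to $nx$. By Proposition \ref{crit}, this does not depend on $\alpha$. By \eqref{equiv}, $E(nn')=E(n)+nE(n')n^{-1}$. Thus $\partial(n):=E(n)\,n$ defines a derivation of the ring $\Z N$.

Let $s$ be the sum of the conjugates of $\bar\delta$, and let $d$ be their number. The element $s$ is central, and a derivation preserves the centre. So $\partial(s)$ is central, and in particular its support lies in $\Phi$. On the other hand, each element of this support is the product of a conjugate of $\bar y$ by an element of $\Phi$, and so lies outside $\Phi$. Hence $\partial(s)=0$.

By \eqref{proj}, for $u\in\pi$, the sum of the coefficients of $E(\bar u)$ is $u\cdot y$. The sum of the coefficients of $\partial(s)$ is therefore $d\,(\delta\cdot y)$, and we get $\delta\cdot y=0$.

If $\Phi\neq N$, the complement of the proper subgroup $\Gamma_\Phi$ generates $\pi$. So $\delta\cdot y=0$ for all $y\in\pi$, which means that $\delta\in R$.
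\end{proof}

\subsection{Quotients with finite conjugacy classes}

\begin{proposition}\label{FC}
Assume that $\Phi=N$. If $g\geq2$, then $N$ is abelian. If $g=1$, then the images of the $c_i$ are central in $N$.
\end{proposition}

\begin{proof}
In this proof, homology has rational coefficients. Let $v\in N$, let $C:=C_N(v)$, and let $S_v:=C\backslash\Sigma$. This is a covering of $S$ of some finite degree $d$. By \eqref{sub} and \eqref{proj}, the image of $H_1(\Sigma)$ in $H_1(S_v)$ is isotropic. This image is the kernel of $H_1(S_v)\to H_1(C)$.

By Schur's theorem (Theorem \ref{groups}), $[N,N]$ is finite, so $H_1(C)\to H_1(N)$ is injective. It follows that the kernel of $H_1(S_v)\to H_1(S)$ is contained in the previous kernel, and is isotropic.

Capping off the boundaries, we get a branched covering $\bar S_v\to\bar S$. Let $B$ be the kernel of $H_1(\bar S_v)\to H_1(\bar S)$. The span of the boundary classes of $S_v$ maps onto that of $S$. So every class in $B$ comes from the kernel of $H_1(S_v)\to H_1(S)$, and $B$ is isotropic.

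However, $B$ is the orthogonal complement of the image of the transfer $H_1(\bar S)\to H_1(\bar S_v)$. The transfer multiplies the intersection form by $d$, so the form is non-degenerate on this image, and hence on $B$. Thus $B=0$, and $\bar S_v$ has genus $g$. The Riemann--Hurwitz formula now reads
$$2g-2=d\,(2g-2)+b,$$
where $b\geq0$ is the total ramification. If $g\geq2$, then $d=1$ and $v$ is central. If $g=1$, then $b=0$. In that case each $c_i$ acts trivially on the fibre of $S_v\to S$, so that $\bar c_i$ commutes with $v$. Since $v$ is arbitrary, the result follows.
\end{proof}

\subsection{Extensions of the group of the torus}
When $g=1$, the group $\pi_1(\bar S)$ is abelian, and thus $R=K_{(1,\ldots,1)}$.

\begin{proposition}\label{torus}
If $g=1$ and $\Gamma_\Phi=R$, then the images of the $c_i$ are central in $N$.
\end{proposition}

\begin{proof}
By Lemma \ref{fg}, $N$ is virtually nilpotent. Hence it is residually finite. If some $\bar c_j$ is not central, its image is not central in some finite quotient $F$ of $N$. Let $e$ be the order of $F$, and set
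$$\Gamma':=\Gamma K_{(e,\ldots,e)},\qquad N':=\pi/\Gamma' .$$
By Proposition \ref{examples} and Corollary \ref{first}, $\Gamma'$ is admissible. Moreover $N'$ maps onto $F$.

The image of $R$ in $N'$ is generated by the conjugates of the images of the $c_i$. These have finite order, and there are finitely many of them since $\bar c_i\in\Phi$. By Dietzmann's lemma (Theorem \ref{groups}), the image of $R$ is finite. It contains $[N',N']$, so every conjugacy class of $N'$ is finite. By Proposition \ref{FC} applied to $\Gamma'$, the image of $c_j$ is central in $N'$, and hence in $F$. This is a contradiction.
\end{proof}

\section{Proofs of the main results}
We now assemble the previous propositions, and then comment on non-compact surfaces.

\subsection{Proof of Theorem \ref{C}}
The condition is sufficient by Proposition \ref{examples}. Conversely, if $N$ is not virtually nilpotent, then $Q$ is not virtually abelian by Lemma \ref{fg}, and Proposition \ref{central} applies. \qed

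\subsection{Proof of Theorems \ref{A} and \ref{B}}
The conditions of Theorem \ref{B} are sufficient by Proposition \ref{examples}. Conversely, let $\Gamma$ be admissible. By Corollary \ref{first}, $\Gamma\subset R$. There are three cases.
\begin{itemize}
\item If $Q$ is not virtually abelian, then (b) holds by Proposition \ref{central}.
\item If $Q$ is trivial, we apply Proposition \ref{FC}. For $g\geq2$, we get (a). For $g=1$, we get $[\pi,R]\subset\Gamma\subset R$, which is (b) with $m=(1,\ldots,1)$.
\item If $Q$ is virtually abelian and non-trivial, then it maps onto $\Z^{2g}$ by Proposition \ref{dicho}. So Proposition \ref{orbifold} applies, and $Q=\pi/K_m$. By Theorem \ref{unif}, $g=1$ and all the $m_i$ are equal to $1$. Thus $\Gamma_\Phi=R$, and (b) holds by Proposition \ref{torus}.
\end{itemize}
This proves Theorem \ref{B}. When $S$ is closed, $R=[\pi,\pi]$ and $K_m=\{1\}$. Theorem \ref{A} follows, the case of the sphere being trivial. \qed

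\subsection{Proof of Theorem \ref{D}}
Here $\Phi=\{1\}$. If $\kk(\Gamma)$ is a subalgebra, then $\Sigma$ is planar by the first assertion of Proposition \ref{planar}. We conclude by Maskit's Theorem \ref{maskit}.

Conversely, assume that $\Gamma$ is normally generated by powers of disjoint simple loops. Then $H_1(\Sigma;\Z)$ is generated by the components of the preimages of these loops, which are disjoint simple closed curves. So the intersection form of $\Sigma$ vanishes, and \eqref{sub} holds. \qed

\subsection{Non-compact surfaces}\label{noncompact}
Let $S$ be any connected oriented surface. Let $\{S_k\}_{k\in\mathbb N}$ be an increasing exhaustion of its interior by compact connected $\pi_1$-injective subsurfaces containing the base point. If $S$ is not planar, we may assume that each $S_k$ has positive genus, so that Theorem \ref{B} applies to it.

\begin{proposition}
A normal subgroup $\Gamma$ of $\pi_1(S)$ is admissible if and only if $\Gamma\cap\pi_1(S_k)$ is admissible for every $k$.
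\end{proposition}

\begin{proof}
The proof of Proposition \ref{crit} does not use compactness. The group $N_k:=\pi_1(S_k)/(\Gamma\cap\pi_1(S_k))$ embeds in $N$. For loops $\gamma$ and $y$ in $S_k$, the element $D(\hat\gamma,\hat y)$ of $\Z N_k\subset\Z N$ is the same whether it is computed for $S_k$ or for $S$. Finally, any two loops in the interior of $S$ lie in some $S_k$.
\end{proof}

\section{Appendix: classical results}
We gather here the statements quoted in the proofs.

\subsection{Groups}
The first item below is proved in \cite{Ne}. The others can be found in \cite[Chapters 5, 10 and 14]{Ro}.

\begin{theorem}\label{groups}
The following assertions hold.
\begin{enumerate}
\item {\sc [B.~H.~Neumann]} A group is not the union of finitely many subgroups of infinite index.
\item {\sc [Schur]} If the centre of a group has finite index, then its commutator subgroup is finite. In particular, this applies to a finitely generated group whose conjugacy classes are all finite.
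\item {\sc [Dietzmann]} A finite, conjugation invariant set of elements of finite order generates a finite subgroup.
\item {\sc [Hirsch]} A finitely generated virtually nilpotent group is residually finite.
\end{enumerate}
\end{theorem}

\subsection{Surfaces}
For the next statement, see \cite[Section 2]{Sc}.

\begin{theorem}\label{unif}{\sc [Uniformisation of orbifolds]}
Let $O$ be a compact connected oriented $2$-orbifold, possibly with boundary. If its fundamental group is not virtually abelian, then the interior of $O$ is the quotient of $\mathbb H^2$ by a lattice in $\mathsf{PSL}_2(\mathbb R)$. If its fundamental group is virtually abelian and its genus is positive, then $O$ is a closed torus without cone points.
\end{theorem}

The last result, proved in \cite{Ma}, is only used for Theorem \ref{D}.

\begin{theorem}\label{maskit}{\sc [Maskit]}
Let $\Sigma\to S$ be a connected regular covering of an oriented surface of finite type. If $\Sigma$ is planar, then $\pi_1(\Sigma)$ is normally generated in $\pi_1(S)$ by powers of finitely many disjoint simple loops.
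\end{theorem}

\end{document}
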